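# Photon indistinguishability beyond the linewidth limit in GaAs quantum dots at Stirling cooler temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single photon source in a compact Stirling cooler has to tolerate thermal phonons. In GaAs quantum dots, phonons cycle the trion through excited (hot) states, and the ratio $\Gamma_0/\Gamma$ of radiative to total linewidth has been taken as the highest attainable indistinguishability $\mathcal I$. The best reported value at 32 K is 0.80(3). Here, we solve the cycling model analytically for any number of hot states and show that the linewidth ratio bounds only the product of $\mathcal I$ and the efficiency. A loss channel on the hot states saturates this bound with $\mathcal I\to1$, at any Purcell factor. For the existing cavity at 32 K, the model gives $\mathcal I=0.99$ while keeping 79–89% of the zero-phonon-line photons, depending on the calibration. The same value requires a Purcell factor above 200, or a spectral filter that transmits less than 15%. We also show that a time gate reduces the error from $F_P^{-1}$ to $F_P^{-2}$ in the Purcell factor $F_P$, and that no other modulator does better. The results are theoretical and apply to the part of the broadening that is caused by cycling.

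## I. Introduction

Photonic quantum technologies rely on the interference of single photons. Photon loss is usually the easier error to handle, because a missing detection reveals it, whereas partial distinguishability corrupts accepted events. Epitaxial quantum dots (QDs) emit highly indistinguishable photons near 4 K. Around 30 K, where compact Stirling coolers operate, phonons broaden their zero-phonon line (ZPL) and the interference degrades.

Aigner *et al.* recently studied this degradation for the negative trion in low-noise GaAs QDs and attributed it mainly to phonon-driven cycling through hot trion states [1]. They described the highest attainable indistinguishability by the linewidth ratio $\Gamma_0/\Gamma$ [2]. This leaves two remedies: weaker phonon absorption, or faster emission through the Purcell effect [3,4]. With $F_P=7.7$ they measured $\mathcal I=0.80(3)$ at 32 K, the best value we know of at this temperature. On this route the error falls only as $1/F_P$.

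In this work, we use a third parameter, the probability that a hot trion returns to the emitting state. Phonon absorption shortens the wave packet, but the photon becomes mixed only if the trion comes back and emits. A *drain* that empties the hot states therefore removes the distinguishability without changing the absorption rate or the linewidth.

The closest earlier ideas come from cavity Raman sources based on atoms and ions. Barros *et al.* [5] and Walker *et al.* [6] recognized that scattering spoils the photon only when it returns the ion to its initial state. Meraner *et al.* wrote the photon state as a mixture over the last such event [7]. Kikura *et al.* showed that, for instantaneous return, the purity equals one minus the re-excited fraction [8]. Turning an error into detectable loss is also the principle of erasure conversion [9]. Timing jitter from phonon relaxation [10] and temporal post-selection [11,12] are well known. What we add is the treatment of thermal cycling with an arbitrary distribution of return times, the hot-state drain, and the optimal gate with its quadratic scaling.

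## II. Methods

We describe the ZPL photon by its unnormalized density matrix $\varrho(t,t')$ in the time domain. The efficiency and the Hong-Ou-Mandel indistinguishability are

$$
\eta=\operatorname{tr}\varrho,\qquad \mathcal I=\operatorname{tr}\varrho^2/\eta^2 . \tag{1}
$$

As in the calculations for filtered emission in Ref. [1], the phonon sideband is removed and the diagonal phonon coupling is omitted. The efficiency is thus counted relative to the ZPL output of the unmodified source. The sideband and collection losses multiply every value of $\eta$ below.

We treat the excitation as instantaneous and all rates as Markovian. The latter requires rates small compared with the level splitting $\Delta E$ and with $k_BT$. The cavity of Refs. [1,13] is about 10 meV wide, so it enters only through the radiative rate $\Gamma_0\propto F_P$. We set $\hbar=1$. All predicted numbers are evaluations of the formulas derived here.

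## III. Theory

The QD has a ground state $|G\rangle$, the trion $|T\rangle$, and a finite set of hot states $|j\rangle$, which may include auxiliary levels. A sink $|S\rangle$ stands for any state from which no ZPL photon follows. With $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation is

$$
\begin{aligned}
\dot\rho={}&\Gamma_0\mathcal D[|G\rangle\langle T|]\rho+k_0\mathcal D[|S\rangle\langle T|]\rho+\gamma_d\mathcal D[|T\rangle\langle T|]\rho\\
&+\sum_j\big(a_j\mathcal D[|j\rangle\langle T|]+b_j\mathcal D[|T\rangle\langle j|]\big)\rho+\mathcal L_h\rho ,
\end{aligned}\tag{2}
$$

with $\rho(0)=|T\rangle\langle T|$. Here $a_j$ and $b_j$ are the phonon absorption and emission rates, $k_0$ is a direct loss from the trion, and $\gamma_d$ is any instantaneous dephasing not caused by cycling.

The Lindblad generator $\mathcal L_h$ is time independent and otherwise arbitrary, except that it acts only on the hot states and takes them into each other or into the sink. It can contain coherent couplings, transitions between hot states, and drain rates $k_j$ from $|j\rangle$ to $|S\rangle$. The model of Ref. [1] is the case of one hot level with $k_0=\gamma_d=0$ and no drain.

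Writing $a=\sum_ja_j$, we define

$$
\Gamma=\Gamma_0+k_0+\gamma_d+a . \tag{3}
$$

No jump term in Eq. (2) feeds the coherence between $|G\rangle$ and $|T\rangle$, so this coherence decays at exactly $\Gamma/2$. The quantum regression theorem then gives

$$
\varrho(t,t')=\Gamma_0\,P\big(\min(t,t')\big)\,e^{-\Gamma|t-t'|/2}, \tag{4}
$$

where $P=\langle T|\rho|T\rangle$. The ZPL is therefore a Lorentzian of width $\Gamma$ for every $\mathcal L_h$.

The hot block of the density matrix obeys $\dot\rho_h=\mathcal M\rho_h+P\sum_ja_j|j\rangle\langle j|$. The generator $\mathcal M$ includes the decay to $|T\rangle$ and $|S\rangle$, so $e^{\mathcal Mt}$ is positive and does not increase the trace. Solving for $\rho_h$ yields

$$
\dot P=-(\Gamma-\gamma_d)P+a\int_0^t w(s)P(t-s)\,ds, \tag{5}
$$

with $a\,w(s)=\sum_{i,j}b_ia_j\langle i|e^{\mathcal Ms}(|j\rangle\langle j|)|i\rangle\ge0$. The function $w$ is the probability density for returning to $|T\rangle$ a time $s$ after absorbing a phonon. Its integral $r=\int_0^\infty w\,ds\le1$ is the *return probability*.

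Let $\varphi_s(t)=\sqrt{\Gamma_0}\,e^{-\Gamma(t-s)/2}$ for $t\ge s$, and zero otherwise. Equation (4) can then be written as

$$
\varrho=|\varphi_0\rangle\langle\varphi_0|+\int_0^\infty u(s)\,|\varphi_s\rangle\langle\varphi_s|\,ds,\qquad u=\dot P+\Gamma P\ge0, \tag{6}
$$

because $1+\int_0^tu\,e^{\Gamma s}ds=P(t)e^{\Gamma t}$. This is the analogue of the decomposition in Ref. [7]. The first term is a pure photon of weight $\Gamma_0/\Gamma$, and all mixing comes from the restarts described by $u$.

## IV. Results

### A. What the linewidth ratio limits

Let $x=(\gamma_d+ar)/\Gamma$, the probability that an emission attempt ends in a restart. Our central result is that, for every hot-state dynamics allowed in Eq. (2),

$$
\boxed{\ \eta=\frac{\Gamma_0}{\Gamma(1-x)},\qquad \frac{(1-x)^2}{1-\gamma_d/\Gamma}\le\mathcal I\le1-x\ } \tag{7}
$$

and that both bounds are sharp. In particular,

$$
\eta\,\mathcal I\le\Gamma_0/\Gamma . \tag{8}
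$$

To prove this, note that $0\le P\le1$ and $\Gamma_0\int_0^\infty P\,dt\le1$. By Eq. (5), $\dot P$ is also integrable, so $P(\infty)=0$. Integrating Eq. (5) gives $1=\Gamma(1-x)\int P\,dt$, which is the formula for $\eta$. Equation (4) gives $\operatorname{tr}\varrho^2=(2\Gamma_0^2/\Gamma)\int P^2dt$, and hence

$$
\mathcal I=2\Gamma(1-x)^2\int_0^\infty P^2dt . \tag{9}
$$

Next, we multiply Eq. (5) by $2P$ and integrate. With $C(s)=\int_0^\infty P(t)P(t+s)\,dt$, we find

$$
1=2(\Gamma-\gamma_d)\,C(0)-2a\int_0^\infty w(s)C(s)\,ds .
$$

Positivity of $P$ and the Cauchy–Schwarz inequality give $0\le C(s)<C(0)$ for $s>0$. It follows that

$$
\frac1{2(\Gamma-\gamma_d)}\le C(0)\le\frac1{2\Gamma(1-x)} .
$$

Inserting this into Eq. (9) proves Eq. (7). The upper bound is strict whenever $ar>0$.

For one hot level with return rate $b$ and drain rate $k$, the integral can be evaluated exactly (Sec. S1):

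$$
r=\frac b{b+k},\qquad \mathcal I=(1-x)\left[1-\frac{ar}{\Gamma-\gamma_d+b+k}\right]. \tag{10}
$$

At fixed $r$, the limit $b+k\to\infty$ gives the upper bound in Eq. (7), and $b+k\to0$ gives the lower bound. This establishes sharpness.

We first apply these results to a lossless QD, for which $r=\eta=1$. If the hot states follow rate equations with detailed balance, then for any number of them

$$
\frac{\Gamma_0}{\Gamma}\,\frac{\Gamma_0+\bar b}{\Gamma_0+a+\bar b}\ \le\ \mathcal I\ <\ \frac{\Gamma_0}{\Gamma},\qquad \bar b=\frac{a}{\sum_je^{-\Delta E_j/k_BT}} . \tag{11}
$$

The lower bound is proved in Sec. S2 and is an equality for one hot level. Its second factor is the jitter caused by the time spent in the hot states.

For $\gamma_d=0$ and large $\Gamma_0$, the single-level error is $2a/\Gamma_0$, twice the value suggested by the linewidth ratio. With the planar-QD parameters in Table I, reaching $\mathcal I=0.9$ takes $F_P\approx32$, compared with the estimate of 17 in Ref. [1].

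### B. Draining the hot states

Now let the hot states be drained at rates $k_j$. Denote by $N_j$ their time-integrated populations during one excursion from $|T\rangle$. Since $r=\sum_jb_jN_j$ and $\sum_j(b_j+k_j)N_j\le1$, we have $r\le\max_jb_j/(b_j+k_j)$, where only states with $b_j>0$ count. For $\gamma_d=0$ we also have $x\le r$, and Eq. (7) gives

$$
\mathcal I\ge\min_j\left(\frac{k_j}{b_j+k_j}\right)^2,\qquad \eta\ge\frac{\Gamma_0}{\Gamma}. \tag{12}
$$

The bound on $\mathcal I$ contains neither the Purcell factor nor the absorption rate. A drain that is much faster than the relaxation gives $\mathcal I\to1$ and $\eta\to\Gamma_0/\Gamma$. This saturates Eq. (8), so no other choice of $\mathcal L_h$ can produce perfectly indistinguishable photons more efficiently.

In this limit the emission decays at the full rate $\Gamma$, and the thermally broadened line has become Fourier limited. Moreover, Eq. (10) shows that $\eta\mathcal I$ increases monotonically with $k$. The drain thus improves even the figure of merit that charges for the lost photons.

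Table I evaluates Eq. (10) for the two QDs of Ref. [1] at 32 K. Their splittings are $\Delta E=5.1$ meV (planar) and 3 meV (cavity). We take equal degeneracies for the trion and the hot level, so that $b=a\,e^{\Delta E/k_BT}$.

For the planar QD we set $a$ equal to the measured ZPL broadening. This gives $\mathcal I=0.288$, compared with the measured 0.314(25). For the cavity QD we use two calibrations. Set A takes $a$ from the reported broadening, and set B takes it from the measured $\mathcal I=0.800$. Their difference is discussed in Sec. IV D.

**Table I.** Predicted $(\mathcal I,\eta)$ at 32 K for $\gamma_d=k_0=0$. Rates are in µeV.

| | Planar QD | Cavity QD, set A | Cavity QD, set B |
|---|---|---|---|
| $\Gamma_0,\ a,\ b$ | 2.71, 5.5, 35.0 | 21.2, 6.0, 17.8 | 21.2, 2.93, 8.70 |
| $\Gamma_0/\Gamma$ | 0.330 | 0.779 | 0.879 |
| No drain | (0.288, 1) | (0.675, 1) | (0.800, 1) |
| $k=120$ (5.5 ps) | (0.842, 0.39) | (0.967, 0.80) | (0.991, 0.89) |
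| $k=400$ (1.6 ps) | (0.945, 0.35) | (0.990, 0.79) | (0.997, 0.88) |
| No drain, 33 ps gate | – | (0.960, 0.60) | (0.989, 0.62) |

With $F_P=7.7$, the drain reaches $\mathcal I=0.99$ at $\eta=0.79$ (A) or 0.89 (B). We now compare this with other ways of reaching 0.99 with the same QD.

*Purcell enhancement* alone loses no photons, but Eq. (10) requires $F_P\approx430$ (A) or 210 (B).

*Direct loss* from the trion also shortens the wave packet. With $r=1$, however, Eq. (7) requires $\Gamma\ge100a$, which leaves $\eta<0.08$ for both sets.

*A spectral filter* of any shape, placed after the undrained source, obeys (Sec. S3)

$$
1-\mathcal I\ge\left(1-\frac{\Gamma_0^2}{\Gamma^2}\right)\left(1-\frac{\arctan z}{z}\right),\qquad z=\frac{\pi\Gamma\eta}{4p_1}, \tag{13}
$$

where $p_1$ is the slower decay rate of $P$. This gives $\eta<0.15$ for both sets.

*An arbitrary linear filter*, including an ideal temporal-mode filter [14], maps $\varrho$ to $L\varrho L^\dagger$ with $\|L\|\le1$. It cannot increase $\operatorname{tr}\varrho^2=\eta^2\mathcal I$, so $\eta\le0.83$ (A) or 0.90 (B).

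The drain is therefore more than five times as efficient as any spectral filter. It also comes within 5% of the upper bound for all linear filters, while requiring no time-dependent control.

### C. Time gating

The delay before a hot trion returns can be used without modifying the sample. Consider a modulator with intensity transmission $0\le m(t)\le1$. Assume that the hot states follow rate equations with detailed balance, with or without a drain. In Sec. S4 we prove that, at any given efficiency, a rectangular gate $[0,t_g]$ maximizes $\mathcal I$ among all such modulators. By Eq. (4), the optimal trade-off is

$$
\eta=\Gamma_0\int_0^{t_g}\!P\,dt,\qquad
\mathcal I=\frac{2\Gamma_0^2}{\Gamma\eta^2}\int_0^{t_g}\!P^2\left[1-e^{-\Gamma(t_g-t)}\right]dt . \tag{14}
$$

For $\gamma_d=k_0=0$, let $\theta=\Gamma t_g$ and $V=\sum_ja_jb_j$. Then

$$
1-\mathcal I\le\frac{2V\theta}{\Gamma\Gamma_0},\qquad \eta\ge\frac{\Gamma_0}{\Gamma}\left(1-e^{-\theta}\right). \tag{15}
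$$

For $\Gamma_0\to\infty$ at fixed $\theta$, the error is

$$
1-\mathcal I=\frac V{\Gamma^2}\,\frac{2\theta-5+4(1+\theta)e^{-\theta}+e^{-2\theta}}{(1-e^{-\theta})^2}+O(\Gamma^{-3}). \tag{16}
$$

Both statements are derived in Sec. S4. At any fixed efficiency below one, the optimal error thus falls as $F_P^{-2}$. Choosing $\theta=\ln F_P$ in Eq. (15) gives a loss of order $1/F_P$ together with an error of order at most $\ln F_P/F_P^2$.

The exponent changes because a cycled photon needs both an absorption and a return within the gate. With instantaneous dephasing a single event is enough, and the gated error remains of order $1/F_P$. The last row of Table I shows that gating is already useful at $F_P=7.7$.

### D. Implementation and limitations

A drain must empty the hot level while sparing the trion. One possibility is to couple the hot level $|T^*\rangle$ resonantly, through $\frac\Omega2(|F\rangle\langle T^*|+\text{h.c.})$, to an auxiliary level $|F\rangle$ that decays to the sink at rate $k_F$. This is a special case of Eq. (2), and its return probability is exactly (Sec. S5)

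$$
r=\frac b{b+k_{\rm eff}},\qquad k_{\rm eff}=\frac{\Omega^2k_F}{\Omega^2+k_F(b+k_F)} . \tag{17}
$$

If $|T\rangle$ couples equally strongly to $|F\rangle$, detuned by $\Delta E$, second-order perturbation theory gives a direct loss $k_0\approx\Omega^2k_F/(4\Delta E^2)$. For $\Omega=k_F=0.4$ meV this estimate is 1.8 µeV. Including it, Eq. (7) gives $\mathcal I>0.99$ at $\eta=0.82$ for set B, and $\mathcal I>0.96$ at $\eta=0.74$ for set A.

In a diode, $|F\rangle$ could be a hole level in a neighboring dot or well, in the manner of the energy-selective contacts proposed for hot-carrier solar cells [15]. Hole tunneling times of 0.5–5 ps have been inferred for self-assembled QDs [16]. The QD would have to release its extra electron before the next pulse.

Alternatively, $|F\rangle$ could be an excited electron state reached by stimulated radiative Auger emission. Such a transition has been driven for the lowest trion of a GaAs QD [17], although with rates at least ten times smaller than those assumed here. We have not designed either structure, nor modeled any noise it might add.

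The main uncertainty is how much of the broadening comes from cycling. Slower decay due to hot states has been observed in GaAs QDs [18], but Ref. [1] notes that they do not explain the entire drop in indistinguishability. Our solution makes this concrete for the cavity QD. One lossless hot level with $a=6.0(7)$ µeV gives $\mathcal I=0.675$, about three standard deviations below the measurement.

Slow spectral noise in the measured linewidth would explain the difference, which corresponds to set B. So would an existing loss of about 10 µeV from the hot level, with the rates of set A. A third possibility is instantaneous dephasing, which the drain does not remove. In that case Eq. (7) gives $\mathcal I\to1-\gamma_d/\Gamma$. This limit is 0.96 if $\gamma_d$ accounts for 1 of the 6 µeV, and the drain gives no gain if $\gamma_d$ accounts for all of it.

The question can be tested on existing samples. Equation (5) gives $\gamma_d=\Gamma-|\dot P(0)|$. The part that cannot be drained is therefore the difference between the homogeneous linewidth and the initial decay rate of the ZPL intensity, both measured at the operating temperature.

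## V. Conclusion

We have solved the phonon-cycling model of a QD trion and shown that the linewidth ratio limits the product of efficiency and indistinguishability. A drain on the hot states converts the entire cycling error into loss and reaches this limit with $\mathcal I\to1$. Within the model, the cavity that gave 0.80(3) at 32 K would give 0.99 and retain 79–89% of its ZPL photons. Without a drain, the optimal time gate lowers the Purcell factor needed for an error $\epsilon$ from order $1/\epsilon$ to order $1/\sqrt\epsilon$ at fixed efficiency. These predictions await an experimental test, beginning with the time-resolved measurement of $\gamma_d$.

## Supplementary information

### S1. One hot level

Put $W=\Gamma-\gamma_d$, $B=b+k$ and $D=WB-ab$. The two rate equations give

$$
\ddot P+(W+B)\dot P+DP=0,\qquad P(0)=1,\quad\dot P(0)=-W .
$$

Multiplying by $\dot P$ and integrating gives $\int\dot P^2dt=(W^2+D)/[2(W+B)]$. Multiplying by $P$ gives $D\int P^2dt=\int\dot P^2dt+(B-W)/2$. Hence

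$$
\int_0^\infty P^2dt=\frac{D+B^2}{2D(W+B)} .
$$

Since $D/B=W-ar=\Gamma(1-x)$, Eq. (9) becomes Eq. (10).

Explicitly, $P=A_1e^{-p_1t}+A_2e^{-p_2t}$. Here $p_1<p_2$ are the roots of $p^2-(W+B)p+D$, and $A_1=1-A_2=(B-p_1)/(p_2-p_1)$. The integral for $\mathcal I$ in Eq. (14) equals $\sum_{i,j}A_iA_jf(p_i+p_j)$, where

$$
f(p)=\frac{1-e^{-pt_g}}{p}-\frac{e^{-pt_g}-e^{-\Gamma t_g}}{\Gamma-p}.
$$

Table I uses $t_g=0.05\ \mu\text{eV}^{-1}$. Without a drain, $(p_1,p_2,A_1)=(11.147,\,33.853,\,0.2930)$ for set A and $(7.195,\,25.635,\,0.0816)$ for set B, with rates in µeV.

### S2. Many hot levels

Let $\pi_j=e^{-\Delta E_j/k_BT}$ and $Z=\sum_j\pi_j$, where the sum runs over all hot states connected to $|T\rangle$. Under detailed balance, dividing each hot population by $\sqrt{\pi_j}$ symmetrizes the rate matrix. Thus

$$
P(t)=\langle T|e^{-At}|T\rangle \tag{S1}
$$

with $A$ real, symmetric and positive definite. This remains true with drains, which only add diagonal entries.

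The matrix $Y=\int_0^\infty e^{-At}|T\rangle\langle T|e^{-At}dt$ solves $AY+YA=|T\rangle\langle T|$. For real symmetric $X$, define

$$
J(X)=2\langle T|X|T\rangle-2\operatorname{tr}(XAX).
$$

Using $\langle T|X|T\rangle=2\operatorname{tr}(XAY)$, we obtain

$$
J(Y)=\int_0^\infty P^2dt,\qquad J(Y)-J(X)=2\operatorname{tr}[(X-Y)A(X-Y)]\ge0 .
$$

So $\int P^2dt$ is the maximum of $J$. Restricting $X$ to a subspace that contains $|T\rangle$ can only lower the maximum, and it gives the same problem for $A$ projected onto that subspace.

Choose the span of $|T\rangle$ and $|h\rangle=Z^{-1/2}\sum_j\sqrt{\pi_j}\,|j\rangle$. Without loss, the equilibrium vector $|T\rangle+\sqrt Z|h\rangle$ is annihilated by $A-\Gamma_0|T\rangle\langle T|$. Therefore

$$
\langle T|A|T\rangle=\Gamma_0+a,\qquad\langle T|A|h\rangle=-\sqrt{a\bar b},\qquad\langle h|A|h\rangle=\bar b=a/Z .
$$

This is the symmetrized rate matrix of one hot level with rates $a$ and $\bar b$. Equations (9) and (10) now give the lower bound in Eq. (11).

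### S3. Spectral filters

Take one hot level with $k=k_0=\gamma_d=0$. The wave packets in Eq. (6) are time translates of one another. In the frequency domain, therefore,

$$
|\varrho(\omega,\omega')|^2=S(\omega)S(\omega')\,|\chi(\omega-\omega')|^2 .
$$

Here $S\le2/(\pi\Gamma)$ is the Lorentzian spectrum, and $\chi$ is the Fourier transform of $\delta(s)+u(s)$, normalized to $\chi(0)=1$. The Laplace transform of $\delta+u$ is $(\lambda+\Gamma)(\lambda+b)/[(\lambda+p_1)(\lambda+p_2)]$. With $\beta=\Gamma_0/\Gamma$, this gives

$$
|\chi(\nu)|^2=\beta^2\frac{(\nu^2+\Gamma^2)(\nu^2+b^2)}{(\nu^2+p_1^2)(\nu^2+p_2^2)} .
$$

The roots satisfy $p_1p_2=\beta\Gamma b$ and $p_1+p_2=\Gamma+b$, so $p_1^2+p_2^2\ge\Gamma^2+b^2$. It follows that

$$
1-|\chi|^2=\frac{\nu^2\left[(1-\beta^2)\nu^2+p_1^2+p_2^2-\beta^2(\Gamma^2+b^2)\right]}{(\nu^2+p_1^2)(\nu^2+p_2^2)}\ge\frac{(1-\beta^2)\,\nu^2}{\nu^2+p_1^2}.
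$$

After a filter, $1-\mathcal I$ is the mean of $1-|\chi(\omega-\omega')|^2$ over two frequencies drawn independently from the normalized transmitted spectrum. That spectrum is at most $2/(\pi\Gamma\eta)$, and so is the probability density of $\nu=\omega-\omega'$.

The lower bound above increases with $|\nu|$. Its mean is therefore smallest for the uniform density on $|\nu|\le\pi\Gamma\eta/4$. Evaluating this mean gives Eq. (13).

### S4. Optimality and scaling of the gate

By Eq. (S1), $P$ is a sum of decaying exponentials with nonnegative weights, so it is decreasing and log-convex. The function $\ell(t)=\ln P(t)+\Gamma t$ is then convex, and $\dot\ell=u/P\ge0$. Consequently $q=\dot\ell/(\Gamma_0P)$ is nonnegative and nondecreasing. Equation (4) takes the form

$$
|\varrho(t,t')|^2=\Gamma_0^2P(t)P(t')\,e^{-|\ell(t)-\ell(t')|}.
$$

For a modulator $m$, introduce the transmitted probability $v(t)=\Gamma_0\int_0^tmP\,dt'$ and its left-continuous inverse $t_m(v)$. Any phase imposed by the modulator drops out, and

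$$
\eta^2\mathcal I=\int_0^\eta\!\!\int_0^\eta e^{-|\ell(t_m(v))-\ell(t_m(v'))|}\,dv\,dv' . \tag{S2}
$$

Let $t_1(v)$ be the inverse for the rectangular gate of the same efficiency. Since $m\le1$, we have $t_m\ge t_1$. For $v<v'$,

$$
\begin{aligned}
\ell(t_m(v'))-\ell(t_m(v))&\ge\int_{t_m(v)}^{t_m(v')}m\,\dot\ell\,dt=\int_v^{v'}q(t_m(y))\,dy\\
&\ge\int_v^{v'}q(t_1(y))\,dy=\ell(t_1(v'))-\ell(t_1(v)).
\end{aligned}
$$

The gate thus maximizes the integrand of Eq. (S2) at every point, which proves its optimality.

Now let $\gamma_d=k_0=0$. Symmetrization gives $a\,w(s)=\langle c|e^{-A_hs}|c\rangle$, where $A_h$ is the hot block of $A$ and $c_j=\sqrt{a_jb_j}$. Hence $a\,w(s)\le a\,w(0)=V$, and $u\le V\int P\,dt\le V/\Gamma_0$.

After the gate, the first term of Eq. (6) has trace $n_0=(\Gamma_0/\Gamma)(1-e^{-\theta})$. Each later wave packet has squared norm at most $n_0$. Therefore

$$
n_0\le\eta\le n_0\left(1+Vt_g/\Gamma_0\right),\qquad\operatorname{tr}\varrho^2\ge n_0^2 .
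$$

It follows that $\mathcal I\ge(1+Vt_g/\Gamma_0)^{-2}\ge1-2Vt_g/\Gamma_0$, which proves Eq. (15).

For the asymptotic law, put $\sigma=\Gamma t$. Uniformly on $0\le\sigma\le\theta$, the bound on $u$ gives $P=e^{-\sigma}[1+O(\Gamma^{-2})]$, while $a\,w=V+O(\Gamma^{-1})$. Thus

$$
\frac{d\ell}{d\sigma}=\frac{u}{\Gamma P}=\frac V{\Gamma^2}(e^\sigma-1)+O(\Gamma^{-3}).
$$

By Eq. (S2), $1-\mathcal I$ equals the mean of $|\ell(t)-\ell(t')|$ up to $O(\Gamma^{-4})$. For independent times with cumulative distribution $\Phi$, this mean is $2\int\Phi(1-\Phi)\,d\ell$. Here $\Phi=(1-e^{-\sigma})/(1-e^{-\theta})+O(\Gamma^{-2})$, so

$$
1-\mathcal I=\frac{2V}{\Gamma^2(1-e^{-\theta})^2}\int_0^\theta(1-e^{-\sigma})^2(1-e^{\sigma-\theta})\,d\sigma+O(\Gamma^{-3}).
$$

The integral equals $\theta-\frac52+2(1+\theta)e^{-\theta}+\frac12e^{-2\theta}$, which gives Eq. (16). For purely instantaneous dephasing, $\ell=\gamma_dt$, and Eq. (S2) instead gives an error of order $\gamma_d/\Gamma$.

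### S5. Resonant drain

Start in $|T^*\rangle$, treat a return to $|T\rangle$ as final, and integrate the Bloch equations of $|T^*\rangle$ and $|F\rangle$ over all times. Let $N_*$ and $N_F$ be the integrated populations.

The coherence between the two levels decays at $(b+k_F)/2$ and vanishes at both ends of the integration. The net probability transferred to $|F\rangle$ is therefore $\Omega^2(N_*-N_F)/(b+k_F)$. It must also equal $k_FN_F$, and eliminating $N_F$ shows that it equals $k_{\rm eff}N_*$. Conservation of probability gives $(b+k_{\rm eff})N_*=1$. With $r=bN_*$, this is Eq. (17).
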